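\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ded}{\operatorname{ded}}
\newcommand{\up}{\operatorname{up}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\ph}{\operatorname{ph}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\load}{\mathtt{load}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{One Axiom Is Enough: Finitely Axiomatizable\\ $\omega$-Stable Theories and Algebraically Closed Fields}
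\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hrushovski proved that a finitely axiomatizable uncountably categorical theory is locally modular, and so cannot interpret an infinite field. We show that this obstruction disappears for $\omega$-stable theories. In every characteristic there is a complete $\omega$-stable theory, axiomatized by a single sentence, in which a pure algebraically closed field is definable.

The construction applies to every complete decidable theory $T$ with infinite models. It gives a complete finitely axiomatizable theory that has $T$ as the full induced theory of a stably embedded set and has the same stability function as $T$. In particular it preserves $\omega$-stability, superstability, stability and NIP.
\end{abstract}

\maketitle

\section{Introduction}

The finite axiomatizability problem asks which complete theories with a good structure theory can be given by one sentence. Zilber \cite{Zil} proved that no totally categorical theory can, and Cherlin, Harrington and Lachlan \cite{CHL} extended this to theories that are $\omega$-categorical and $\omega$-stable. In the other direction, Makowsky \cite{Mak} found a complete finitely axiomatizable superstable theory, and Peretyat'kin \cite{Per80} found an uncountably categorical one. These examples are combinatorial, and Hrushovski showed that in the categorical case algebraic geometry cannot occur.

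\begin{theorem*}[\cite{Hru}]
A complete finitely axiomatizable $\aleph_1$-categorical theory is locally modular. In particular, it interprets no infinite field.
\end{theorem*}

Fields resist finite axiomatization in a second sense. Ziegler \cite{Zie} proved that every finite subtheory of the theory of an algebraically closed, real closed or $p$-adically closed field is undecidable; Tyrrell \cite{Tyr} treats further NIP fields. It is therefore natural to ask whether the conclusion of Hrushovski's theorem holds throughout stability theory: \emph{can a complete finitely axiomatizable stable theory interpret an infinite field?} To our knowledge this has been open, as have its superstable and $\omega$-stable versions. We answer all three.

\begin{theorem*}[Corollary \ref{cor:acf}]
Let $p$ be a prime or $0$. There is a complete finitely axiomatizable $\omega$-stable theory in which an algebraically closed field $K$ of characteristic $p$ is definable, and in which every definable subset of $K^n$ is constructible.
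\end{theorem*}

The proof uses nothing about fields except that their theory is decidable. To state the general result we need the following definitions. Throughout, languages are countable and theories have only infinite models.

\begin{definition}
Let $T$ be a theory, written in a relational language. A theory $T^+$ \emph{contains} $T$ if we are given a formula of $T^+$ defining a set and, computably in each symbol of $T$, a formula defining a relation on that set, so that in every model $N$ of $T^+$ these formulas define a model of $T$. That model is the \emph{base} of $N$.
\end{definition}

For a complete theory $T$ and an infinite cardinal $\lambda$, let $f_T(\lambda)$ be the supremum of the number of $1$-types over a set of size $\lambda$. This is the \emph{stability function} of $T$. It determines whether $T$ is stable, superstable or $\omega$-stable.

\begin{definition}
A complete theory $T^+$ containing a complete theory $T$ is an \emph{inert extension} of $T$ if:
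\begin{enumerate}
\item every model of $T$ is the base of a model of $T^+$;
\item if $N\models T^+$ has base $B$, then every subset of $B^n$ definable in $N$ is definable in $B$, and without parameters if none were used in $N$;
\item $f_{T^+}=f_T$.
\end{enumerate}
\end{definition}

\begin{theorem*}[Theorem \ref{thm:main}]
A complete theory in a computable language has a finitely axiomatizable inert extension if and only if it is decidable.
\end{theorem*}

Two classical constructions come closest to this. Kleene \cite{Kle} and Craig and Vaught \cite{CV} axiomatize a computable theory finitely by adding a satisfaction predicate. Their theory contains the given one, but it codes finite sequences and has no decidable completion. Hanf \cite{Han} and Peretyat'kin \cite{Per97} use computations drawn on grids to build finitely axiomatizable theories that imitate a given theory, sharing its degree or its Lindenbaum algebra and many of its model-theoretic properties. Their constructions do not provide an interpretation of the given theory.

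We use both ideas. In \S\ref{sec:three} we record the satisfaction relation, but place the coordinates of a tuple, and its truth value, at distances that grow with the formula. This gives an inert extension in which all but finitely many axioms are universal sentences in three variables. In \S\ref{sec:one} a counter machine verifies those sentences. We draw its run so sparsely that only finitely many shapes appear in the limit, a device familiar from countable subshifts of finite type \cite{BDJ,ST}. Two further points make the result complete and keep types from multiplying. No witness to an existential formula is ever singled out. Also, each local view of the verification is reproduced, with all admissible data, in decoy computations that verify nothing.

\section{Some facts from model theory}\label{sec:facts}

In this section we give the criterion used to recognize inert extensions. Note first that an inert extension of an inert extension is inert.

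A partial function will be treated as a total function that is the identity off its domain, with a predicate for the domain. A statement about one of its values includes the statement that the value is defined. A function with values in $N^k$ is a $k$-tuple of functions.

Call a structure \emph{big} if it is special and its cardinality $\kappa$ is a strong limit cardinal of uncountable cofinality. We use the following standard facts \cite[\S10.4]{Hod}.
\begin{itemize}
\item For every such $\kappa$, an infinite structure of size less than $\kappa$ has a big elementary extension of size $\kappa$. Elementarily equivalent big structures of the same size are isomorphic.
\item An infinite structure defined without parameters in a big structure is big of the same size.
\item A big structure is $\cf\kappa$-saturated, and tuples with the same type over a set of size less than $\cf\kappa$ are conjugate over that set.
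\item If each finite part of a partial type over a finite set has infinitely many realizations, then the type has $\kappa$ realizations.
\end{itemize}

\begin{lemma}\label{lem:crit}
Suppose that $T$ is complete, that $T^+$ contains $T$, and that every model of $T$ is a base. Suppose that every big $N\models T^+$, of size $\kappa$ and with base $B$, has the following properties.
\begin{itemize}
\item[(i)] If $N'\models T^+$ is big of size $\kappa$, every isomorphism from $B$ to the base of $N'$ extends to an isomorphism $N\to N'$.
\item[(ii)] For each infinite $C\subseteq N$ with $|C|<\cf\kappa$ there are sets $C_0\subseteq B$ and $I$ of size at most $|C|$, and maps $\iota\colon N\to I$ and $\beta\colon N\to B^{<\omega}$, as follows. Every $\sigma\in\Aut(B/C_0)$ extends to an element of $\Aut(N/C)$. If $\iota(x)=\iota(y)$ and $\sigma\beta(x)=\beta(y)$, the extension can be chosen to send $x$ to $y$.
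\end{itemize}
Then $T^+$ is complete and is an inert extension of $T$.
\end{lemma}

\begin{proof}
Any two completions of $T^+$ have big models of a common size. Their bases are isomorphic, so the models are isomorphic by (i). Thus $T^+$ is complete.

It is enough to check the condition on definable sets when $N$ is big. Let $X\subseteq B^n$ be definable over a countably infinite set $C$. By (ii), $X$ is invariant under $\Aut(B/C_0)$, so membership in $X$ depends only on the type over $C_0$ in the sense of $B$. By saturation of $N$ and compactness, $X$ is definable in $B$ over $C_0$. When there are no parameters, use (i) with $N'=N$ instead.

Now let $|C|=\lambda$, and choose $N\supseteq C$ big with $\cf\kappa>\lambda$. By (ii), the type of $x$ over $C$ is determined by $\iota(x)$ and the type of $\beta(x)$ over $C_0$ in $B$. There are at most $f_T(\lambda)^n=f_T(\lambda)$ types in $n$ variables over $C_0$. Hence $f_{T^+}(\lambda)\le\lambda\cdot f_T(\lambda)=f_T(\lambda)$. The reverse inequality holds because every model of $T$ is a base.
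\end{proof}

\section{Inert extensions axiomatized in three variables}\label{sec:three}

We first carry out a simpler construction. It does not reach a finite axiomatization, but it leaves only axioms that a machine with finitely many registers can check.

\begin{prop}\label{prop:three}
Every complete decidable theory $T$ has an inert extension $T_1$ such that:
\begin{enumerate}
\item the language of $T_1$ is finite and its function symbols are unary;
\item $T_1$ is axiomatized by a finite set together with a computably enumerable set of universal sentences in three variables;
\item $T_1$ defines a divisible torsion-free abelian group $V$ with named elements $0\ne1$.
\end{enumerate}
\end{prop}

\subsection{The construction of $T_1$}

Let $T_0$ be the theory, in a relational language, of the disjoint union of a model of $T$ and a divisible torsion-free abelian group $V$ with a named element $1\neq0$. The theory of $V$ is complete, decidable and $\omega$-stable, and definable sets in a disjoint union are finite unions of products. So $T_0$ is a decidable inert extension of $T$.

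Fix a computable list $(\varphi_m,n_m)_{m\ge1}$ of all pairs in which $n_m\ge1$ and $\varphi_m$ is a formula of $T_0$ with free variables among $x_1,\dots,x_{n_m}$. Let each pair occur infinitely often.

Given $B\models T_0$, put $A=B\times V$ and $\rho(b,v)=(b,v+1)$. We form a structure $N(B)$ by adding to $B$ the \emph{cells}
\[
(m,\bar a,i),\qquad m\ge1,\quad \bar a\in A^k\text{ with }0\le k\le n_m,\quad 0\le i\le 3m.
\]
This cell has \emph{position} $(m,k,i)$ and \emph{address} $\bar a$. Its \emph{tuple} is the projection of $\bar a$ to $B^k$. From the language of $T_0$ we keep only $V$, the graph of addition, $0$ and $1$. We add a predicate for $B$ and the following symbols.
\begin{itemize}
\item There are five \emph{marks}. The cell $(1,\emptyset,0)$ is the \emph{origin}. For $k\ge1$, cells with $i=0$ are \emph{starts} and cells with $i=3m$ are \emph{ends}. For $k<n_m$, cells with $i=m$ are \emph{forks} and cells with $i=2m$ are \emph{joins}.
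\item The partial injection $s$ sends $(m,\bar a,i)$ to $(m,\bar a,i+1)$ for $i<3m$, and sends $(m,\emptyset,3m)$ to $(m+1,\emptyset,0)$. We also name $s^{-1}$. The orbits of $s$ are called \emph{wires}.
\item On starts, $\up(m,\bar aa,0)=(m,\bar a,m)$ and $\val(m,\bar aa,0)=a$.
\item On ends, $\dn(m,\bar aa,3m)=(m,\bar a,2m)$ and $\rho(m,\bar aa,3m)=(m,\bar a\rho(a),3m)$.
\item A cell at position $(m,n_m,3m)$ is an \emph{$m$-leaf}. It is \emph{true} if its tuple satisfies $\varphi_m$, and no other cells are true. A join is \emph{lit} if it is the image of a true end under $\dn$. We name the true cells and the lit cells.
\end{itemize}
So a fork sends out one wire for each element of $A$, and these wires meet again at the next join. The last entry of an address can be read near the fork, and a truth value can be read near the join.

From any cell we can walk back to the origin, applying $\up$ at starts and $s^{-1}$ elsewhere. The sequence of moves depends only on the position of the cell, and it determines that position. In an arbitrary structure, we say that $x$ has a given position if the corresponding moves lead from $x$ to the origin. This is a quantifier-free condition. The address of $x$ is then read off from the starts on the way, so its entries are terms in $x$.

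The theory $T_1$ has the following finitely many axioms, together with axioms specifying the domain of each symbol.
\begin{itemize}
\item[(F1)] $V\subseteq B$ is an abelian group with zero $0$, and $1\in V\setminus\{0\}$.
\item[(F2)] The marks are disjoint sets of cells, and there is exactly one origin. The map $s$ is a bijection, with inverse $s^{-1}$, from the cells that are not ends onto the cells that are neither starts nor the origin.
\item[(F3)] The map $(\up,\val)$ is a bijection from the starts onto $\{\text{forks}\}\times A$.
\item[(F4)] The map $\dn$ sends the ends onto the joins. The map $\rho$ permutes the ends and preserves $\dn$ and truth. Only ends are true, and the lit cells are the images of true ends under $\dn$.
\end{itemize}
It also has the following schemes.
\begin{itemize}
\item[(S1)] A cell at position $(m,k,i)$ has exactly the marks prescribed above, and is not true unless it is a leaf.
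\item[(S2)] Let $k\ge1$. If $x$ has position $(m,k,3m)$, then $\dn x$ and $\rho x$ have the positions and addresses prescribed above. If $x$ is an end and $\dn x$ has position $(m,k-1,2m)$, then $x$ has position $(m,k,3m)$.
\item[(S3)] For $d\ge1$, neither $s^d$ nor $\rho^d$ fixes a cell in its domain. If $x$ and $s^dx$ are both marked, then $x$ has one of the finitely many positions with $m\le d$.
\item[(S4)] If $\varphi_m$ is $x_1=x_2$, $V(x_1)$, $x_1+x_2=x_3$ or $x_1=1$, then an $m$-leaf is true exactly when its tuple satisfies $\varphi_m$.
\item[(S5)] Suppose that $T_0$ proves the universal closure of $\bigvee_{j=1}^3\varepsilon_j\varphi_{m_j}(\bar y_j)$. Here each $\varepsilon_j$ is empty or $\neg$, and the $\bar y_j$ are tuples of variables, possibly with repetitions. Let $z_j$ be an $m_j$-leaf for $j=1,2,3$, and suppose that entries of their tuples corresponding to the same variable are equal. Then $\bigvee_{j=1}^3\varepsilon_j(z_j\text{ is true})$.
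\item[(S6)] Suppose that $n_m=n+1$, $n_{m'}=n$ and $\varphi_{m'}=\exists x_{n+1}\varphi_m$. If an $m'$-leaf and a join at position $(m,n,2m)$ have the same tuple, then the leaf is true exactly when the join is lit.
\end{itemize}
Each instance is a universal sentence in at most three variables, and the instances can be listed effectively. All the axioms hold in $N(B)$.

\subsection{Analyzing the models of $T_1$}

In a model of $T_1$, call a cell \emph{standard} if it has a position. A \emph{component} is a class of the equivalence relation on cells generated by $s$, $\up$, $\dn$ and $\rho$.

\begin{lemma}\label{lem:wires}
The theory $T_1$ contains $T_0$. If $N\models T_1$ has base $B$, then $B$ and the standard cells form a copy of $N(B)$. The other cells form components of the following kinds.
\begin{enumerate}
\item A wire of type $\Z$ with no mark.
\item A wire of type $\Z$ whose only mark is a fork, together with one wire of type $\N$ starting from that fork for each $a\in A$.
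\item A wire of type $\Z$ whose only mark is a join, together with a nonempty family of wires of type $-\N$ ending at that join. The group generated by $\rho$ acts freely on their ends, and each orbit is either true or false.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F2), (F3), (S1) and induction on the length of the walk to the origin, there is exactly one cell with each position and address. By (S2) the functions act on these cells as prescribed, and the standard cells form a whole component.

Let $R_m\subseteq A^{n_m}$ be the set of addresses of true $m$-leaves. Apply (S5) to clauses $\neg\varphi\vee\varphi$. This shows that membership in $R_m$ depends only on the tuple, and that $R_m$ depends only on $(\varphi_m,n_m)$. So we regard $R_m$ as a subset of $B^{n_m}$. Interpret each $n$-ary symbol $P$ of $T_0$ by the relation attached to $(P(x_1,\dots,x_n),n)$. This relation is definable, and by (S4) the interpretation agrees with the symbols that we kept.

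We claim that $R_m$ is the set defined by $\varphi_m$, and argue by induction on its complexity. Atomic formulas are handled by (S4) and the clauses of (S5) that substitute variables. Negation and conjunction are handled by clauses of length two and three. For an existential formula, (S5) lets us rename the quantified variable as $x_{n+1}$, and then (S6), (F4) and (S2) give the claim. Applying (S5) to the sentences of $T_0$ now gives $B\models T_0$. Hence the standard part is $N(B)$.

By (S3), a nonstandard wire is not a cycle and has at most one mark. By (F2) it has type $\N$ if that mark is a start, type $-\N$ if it is an end, and type $\Z$ otherwise. The list of components follows from (F3), (F4) and (S3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:three}]
We verify Lemma \ref{lem:crit} for $T_1$ over $T_0$. Let $N$ be big of size $\kappa$. The true ends at a given join form a definable set that is empty or infinite. So they form either no $\rho$-orbits or $\kappa$ of them, and the same holds for the false ends. Thus there are only three possible components of kind (3), according as the ends are all true, all false, or mixed.

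Each of these possibilities occurs at infinitely many positions $(m,0,2m)$: take $n_m=1$ and let $\varphi_m$ be $x_1=x_1$, $x_1\ne x_1$ or $V(x_1)$. There are also forks at infinitely many positions, and arbitrarily long unmarked stretches of wire. By the last fact in \S\ref{sec:facts}, each of the five possible components occurs $\kappa$ times.

An isomorphism $\sigma$ of bases therefore extends as follows. On standard cells, apply $\sigma$ to addresses. Match the other components arbitrarily within each of the five classes. In kind (2), send the wire with value $a$ to the wire with value $\sigma a$. In kind (3), match the ends by any bijection that preserves $\rho$ and truth. This proves (i).

For (ii), let $C_0$ contain $C\cap B$, the entries of the addresses of standard cells in $C$, and the entries of the values of all wires of type $\N$ in components of kind (2) that meet $C$. For $x\in B$, take $\beta(x)=x$ and let $\iota(x)$ be a fixed symbol. For a standard cell, take its address and its position.

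For a nonstandard cell $x$, let $\beta(x)$ be the value of its wire if that wire has a start, and the empty tuple otherwise. Let $\iota(x)$ record:
\begin{itemize}
\item the class of its component, and the component itself if it meets $C$;
\item the mark on its wire, if any, the displacement of $x$ from that mark, and the truth value if the mark is an end;
\item the cell $x$ itself, if $x$ lies in a component of kind (1) that meets $C$, or in a $\rho$-orbit of wires that meets $C$.
\end{itemize}
There are at most $|C|$ such records. Given $\sigma\in\Aut(B/C_0)$, perform the extension above, matching each component that meets $C$ with itself and fixing the cells in the last item. This fixes $C$. If $\iota(x)=\iota(y)$ and $\sigma\beta(x)=\beta(y)$, the remaining free choices can be made so that $x$ goes to $y$.
\end{proof}

\section{Inert extensions axiomatized by one sentence}\label{sec:one}

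\begin{prop}\label{prop:one}
A complete theory $T_1$ satisfying \textup{(1)--(3)} of Proposition \ref{prop:three} has a finitely axiomatizable inert extension $T^*$.
\end{prop}

The proof occupies this section. We first turn the axioms of $T_1$ into a program. We then describe a structure that runs the program and list finitely many of its properties. Finally we classify all structures with these properties.

\subsection{Turning the axioms into a program}

Suppose that $D$ is a set and $F$ is a finite set of partial functions from $D$ to $D$, all definable without parameters. For a word $w=f_1\cdots f_k$ over $F$, let $\Tot(w)$ say that $f_k\circ\dots\circ f_1$ is defined on all of $D$.

\begin{lemma}\label{lem:words}
There are such $D$ and $F$, a finite $T_{\mathrm{fin}}\subseteq T_1$, and a computably enumerable set $W$ of words such that $T_{\mathrm{fin}}\cup\{\Tot(w):w\in W\}$ axiomatizes $T_1$.
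\end{lemma}

\begin{proof}
We may assume that each of the universal axioms has a disjunction of literals as its matrix. Let $\ell\ge2$ bound the arities of the relation symbols. Let $D$ consist of all tuples $(x_1,x_2,x_3,y_1,\dots,y_\ell,b)$ with $b\in\{0,1\}$. Let $F$ consist of the identity and the following maps:
\begin{itemize}
\item copy some $x_j$ or a constant into $y_i$, or apply a function symbol to $y_i$;
\item set $b$ to $0$;
\item set $b$ to $1$ if a given relation symbol or equality, or its negation, holds of the appropriate initial segment of $\bar y$, and otherwise do nothing;
\item the identity restricted to the tuples with $b=1$.
\end{itemize}
To check a disjunction, first set $b$ to $0$. For each literal, compute its terms in $\bar y$ and test it. Finish with the last map. The resulting word is total exactly when the disjunction holds for all $x_1,x_2,x_3$.
\end{proof}

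Every $f\in F$ has nonempty domain. We add the empty word to $W$. We also enlarge $T_{\mathrm{fin}}$ to say that $0\ne1$ and that $V$ is an abelian group on which multiplication by $42$ is bijective.

An \emph{operation} is an element of $F$ or the new symbol $\load$. When $\load$ is used as a function, it means the identity on $D$.

\begin{lemma}\label{lem:machine}
There are a finite set $Q$ of labels, a set $E\subseteq Q^2$, and a sequence $(q_t,n_t)_{t\ge0}$ in $Q\times\Z_{>0}$ with the following properties. Each $q\in Q$ has an operation $\op(q)$, a phase $\ph(q)\in\Z/3\Z$, a multiplier $r_q\in\{7,14,21,7/2,7/3\}$, and a residue $e_q\in\{0,\dots,5\}$ with $r_qe_q\in\Z$. Moreover:
\begin{itemize}
\item[(M1)] For all $t$ we have $n_t\equiv e_{q_t}\pmod 6$, $n_{t+1}=r_{q_t}n_t$, $(q_t,q_{t+1})\in E$ and $\ph(q_{t+1})=\ph(q_t)+1$.
\item[(M2)] Distinct $E$-successors of a label have distinct residues.
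\item[(M3)] The label $q_0$ has no $E$-predecessor. Every other label, and every pair in $E$ not beginning with $q_0$, occurs in the sequence infinitely often.
\item[(M4)] We have $\op(q_0)=\load$. Apart from identity maps, the sequence $(\op(q_t))_t$ has the form $\load\,w_1\,\load\,w_2\cdots$ with $\{w_1,w_2,\dots\}=W$.
\end{itemize}
\end{lemma}

\begin{proof}
List $W$ computably, repeating each word infinitely often. Two-counter machines simulate Turing machines \cite[Chapter 14]{Min}. So there is a deterministic machine with instructions to increment a counter, to test and decrement a counter, and to print a symbol, which prints $\load\,w_1\,\load\,w_2\cdots$.

If the counters at time $t$ are $a$ and $b$, put $n_t=2^a3^b7^t$. Let $q_t$ consist of the current instruction, $n_t\bmod6$ and $t\bmod3$. Let $\op(q_t)$ be the symbol printed, or the identity if nothing is printed. The residue decides both zero tests. Hence $q_t$ determines the multiplier and the next instruction, which gives (M1) and (M2). The multipliers $7/2$ and $7/3$ are used only when the residue is divisible by $2$ and $3$ respectively.

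Choose a time at which $\load$ is printed, so late that every label and every consecutive pair occurring from then on occurs infinitely often. Start the sequence at that time, and replace its first label by a new copy. Let $Q$ and $E$ consist of the labels and consecutive pairs that now occur.
\end{proof}

\subsection{The construction of $T^*$}

Let $B\models T_{\mathrm{fin}}$. A \emph{seed} is an element $x\in D$ together with a rule assigning an operation to each label. We allow two kinds of rule. The \emph{main rule} is $\op$. A \emph{decoy rule} is $\pi\circ\ph$, where $\pi$ is a map from $\Z/3\Z$ to the operations that takes the value $\load$.

Given a seed, let $f_t$ be the operation it assigns to $q_t$. For a decoy rule, extend $f_t$ periodically to negative $t$. Put
\[
y_t=\begin{cases}x&\text{if }f_t=\load,\\ f_t(y_{t-1})&\text{otherwise.}\end{cases}
\]
The seed is \emph{good} if all $y_t$ are defined. For a decoy rule this is a first-order condition on $x$, by periodicity. By (M4) and Lemma \ref{lem:words},
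\begin{equation}\label{eq:good}
\text{all main seeds are good}\iff B\models T_1.
\end{equation}
Let $S$ be the definable set consisting of all main seeds and all good decoy seeds. Let $\Lambda=V\times V\times(V\setminus\{0\})$.

For a good seed $z$ and $\lambda=(\xi,\eta,u)\in\Lambda$, the \emph{ladder} $L(z,\lambda)$ has cells $(t,i,j)$ with $t\ge0$ and $0\le i,j\le n_t$. The cells with a given $t$ form its $t$-th \emph{square}. There are three partial injections:
\[
h(t,i,j)=(t,i+1,j),\qquad v(t,i,j)=(t,i,j+1),\qquad g(t,6k,n_t)=(t+1,6r_{q_t}k,0).
\]
We call a cell \emph{left}, \emph{right}, \emph{bottom} or \emph{top} if $h^{-1}$, $h$, $v^{-1}$ or $v$, respectively, is undefined on it. The cell $(t,i,j)$ carries:
\begin{itemize}
\item the label $q_t$, the operation $f_t$, and a \emph{color} in $\{-,0,+\}$, namely the sign of $i-j$;
\item the \emph{coordinates} $(\xi+iu_t,\ \eta+tn_0u+ju_t,\ u_t)\in\Lambda$, where $u_t=(n_0/n_t)u$;
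\item the seed $z$, if it is a left cell;
\item the \emph{value} $x$, if it is a top cell and $f_t=\load$;
\item the \emph{value} $y_{t-1}$, if it is a right cell and $f_t\ne\load$.
\end{itemize}
Thus the seed travels up the left side and the computation takes place on the right side. The coordinates are there to rule out periodic grids.

A model of $T^*$ consists of a base and a disjoint set of cells. Its language has the symbols of $T_1$ on the base, the partial injections $h,v,g$ and their inverses on cells, and finitely many unary predicates and functions for the information above. Each cell has one label, one operation, one color and coordinates in $\Lambda$. The remaining axioms are as follows.

\smallskip\noindent
(A1) \emph{The base} satisfies $T_{\mathrm{fin}}$.

\smallskip\noindent
(A2) \emph{Squares.}
\begin{itemize}
\item Being left and being right are invariant under $v^{\pm1}$. Being top and being bottom are invariant under $h^{\pm1}$. We have $hv=vh$. No cell is both left and right.
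\item The maps $h$ and $v$ preserve labels and operations, and $hv$ preserves colors.
\item If $d=hc$ or $c=vd$, the colors of $(c,d)$ are $(-,-)$, $(-,0)$, $(0,+)$ or $(+,+)$.
\item Left and top cells do not have color $+$. Right and bottom cells do not have color $-$. A cell of color $0$ is left if and only if it is bottom, and right if and only if it is top.
\end{itemize}

\noindent
(A3) \emph{Gluing.} The map $g$ sends top cells to bottom cells. Let $c$ be in its domain, with label $q$, and write $r=r_q$ and $e=e_q$.
\begin{itemize}
\item The label of $gc$ is an $E$-successor of $q$. The cell $c$ is left if and only if $gc$ is.
\item For each sign, $h^{\pm6}c$ is defined if and only if $h^{\pm6r}gc$ is, and then $gh^{\pm6}c=h^{\pm6r}gc$.
\item If $h^6c$ is undefined, then $h^ec$ and $h^{re}gc$ are right cells. We call them \emph{matching corners}.
\item No $h^ic$ with $0<i<6$ is in the domain of $g$, and no $h^igc$ with $0<i<6r$ is in its image.
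\end{itemize}
Every top cell is $h^ic$ for some such $c$ and some $0\le i<6$. Every bottom cell not labeled $q_0$ is $h^igc$ for some such $c$ and some $0\le i<6r$.

\smallskip\noindent
(A4) \emph{Data.}
\begin{itemize}
\item If $c$ has label $q$ and coordinates $(\xi,\eta,u)$, then $hc$, $vc$ and $gc$, when defined, have coordinates $(\xi+u,\eta,u)$, $(\xi,\eta+u,u)$ and $(\xi,\eta,u/r_q)$.
\item Exactly the left cells carry seeds. These lie in $S$ and are preserved by $v$ and $g$. The operation of a left cell is the one that its seed assigns to its label.
\item Values lie in $D$, and are carried exactly by the top cells with operation $\load$ and the right cells with operation in $F$. On the former they are preserved by $h$, and at a left cell the value is the element $x$ of the seed. On the latter they are preserved by $v$ and lie in the domain of the operation.
\item Let $d,d'$ be matching corners with operations $f,f'$, and let $d$ have value $y$. If $f'\ne\load$, then $d'$ has value $f(y)$.
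\item Let $c$ and $gc$ have operations $f$ and $f'$. Then $f'\circ f$ has nonempty domain. If $f=\load$, the value of $c$ lies in that domain.
\end{itemize}

\noindent
(A5) \emph{Initial squares.} The cells labeled $q_0$ form exactly one copy of the initial square of $L(z,\lambda)$ for each $(z,\lambda)\in S\times\Lambda$.

\smallskip
Axiom (A5) is first-order because $n_0$ is fixed. It makes sense for a main seed whether or not the seed is good, since $\op(q_0)=\load$. So $T^*$ is finitely axiomatized. If $B\models T_1$, then $B$ together with the ladders $L(z,\lambda)$, for $(z,\lambda)\in S\times\Lambda$, is a model of $T^*$.

\subsection{Analyzing the models of $T^*$}

Fix $N\models T^*$ with base $B$. A \emph{piece} is a class of cells connected by $h$ and $v$. A \emph{component} is a class of cells connected by $h$, $v$ and $g$.

\begin{lemma}\label{lem:pieces}
Each piece is the image of a product $I\times J$ of intervals of $\Z$ under a map $(i,j)\mapsto h^iv^jc$ that respects the four kinds of boundary. For a suitable $c$, one of the following holds.
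\begin{enumerate}
\item The color is the sign of $i-j$, and $I=J$ is $\Z$, $\N$, $-\N$, or $\{0,\dots,n\}$ with $n\ge1$.
\item The color is always $-$, with $I\in\{\Z,\N\}$ and $J\in\{\Z,-\N\}$.
\item The color is always $+$, with $I\in\{\Z,-\N\}$ and $J\in\{\Z,\N\}$.
\end{enumerate}
The map is injective if $I$ is finite, and also if $V$ is torsion-free.
\end{lemma}

\begin{proof}
For any cell $c$, let $I$ and $J$ be the sets of $i$ and $j$ for which $h^ic$ and $v^jc$ are defined. By the first item of (A2), $h^iv^jc$ is defined exactly on $I\times J$, and $h$ and $v$ act on these cells by shifting $i$ and $j$. So these cells exhaust the piece.

Suppose that $c$ can be chosen of color $0$. Then $(k,k)$ has color $0$ for every $k\in I\cap J$. The last condition of (A2) forces $I$ and $J$ to have the same endpoints, and the rule for adjacent colors determines each row. Moving $c$ along the diagonal gives (1). If color $0$ does not occur, the color is constant, and the restrictions on boundary colors give (2) or (3).

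If $I=J$ is finite, a cell determines $(i,j)$ by its distances from the left and bottom sides. If $V$ is torsion-free, its coordinates determine $(i,j)$.
\end{proof}

Call a piece \emph{bounded} if $I$ is finite.

\begin{lemma}\label{lem:ladders}
We have $B\models T_1$. The bounded pieces form exactly one copy of $L(z,\lambda)$ for each $(z,\lambda)\in S\times\Lambda$. Every other component is either a single unbounded piece with $J=\Z$, or two unbounded pieces glued along rows that both have type $\Z$, both have type $\N$, or both have type $-\N$.
\end{lemma}

\begin{proof}
Let $P$ be a piece with label $q$ and a top row. By (A3), the domain of $g$ meets this row in a progression of difference $6$. The progression runs through the whole row, and includes its left end if there is one. Its image is a progression of difference $6r_q$ in the bottom row of a single piece $P'$. One of these rows has a left end, or a right end, exactly when the other does. Every cell of the second row lies fewer than $6r_q$ steps to the right of a point of the image, so no other piece is glued to it.

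If $P$ is bounded of side $n$, then $n\equiv e_q\pmod 6$ and $P'$ is bounded of side $r_qn$. Conversely, every piece with a bottom row and a label other than $q_0$ arises as $P'$.

Starting from a bounded piece and going down, the sides decrease. So we reach one of the initial squares of (A5). Going up from an initial square, we obtain an infinite sequence of bounded pieces. By (M1), (M2) and induction, the $t$-th has side $n_t$ and label $q_t$. By (M3), these pieces form a whole component. By (A4) they all carry the same seed $z$, and their coordinates and values are those prescribed for $L(z,\lambda)$. In particular $y_{t-1}$ lies in the domain of $f_t$ whenever $f_t\ne\load$. So $z$ is good. This applies to every main seed, and \eqref{eq:good} gives $B\models T_1$.

By Lemma \ref{lem:pieces}, no unbounded piece has both a top row and a bottom row. This gives the last assertion.
\end{proof}

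A \emph{limit component over $B$} is a connected system of unbounded pieces, with data in $B$, that satisfies (A2)--(A4) and omits the label $q_0$. Every component of $N$ other than a ladder is of this kind.

Since $V$ is torsion-free, Lemma \ref{lem:pieces} and the gluing argument above describe all limit components. Each is countable. After choosing a suitable reference cell, it is determined up to isomorphism over $B$ by two things. The first is its \emph{shape}, consisting of the forms, labels and operations of its one or two pieces; there are finitely many shapes. The second is a finite tuple of \emph{parameters} from $B$, consisting of the coordinates of the reference cell and the seed or value, if any.

The next lemma is the reason for having decoys.

\begin{lemma}\label{lem:occur}
If $N$ is big of size $\kappa$, then every limit component over $B$ occurs in $N$ exactly $\kappa$ times, up to isomorphism over $B$.
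\end{lemma}

\begin{proof}
Let $Y$ be a limit component with reference cell $c$, and let $R\in\N$. We show that the ball of radius $R$ about $c$, with all its data, occurs in the ladders at infinitely many cells.

Let $q$ and $f$ be the label and operation of the lower, or only, piece of $Y$. If there is an upper piece, let $q'$ and $f'$ be its label and operation. Otherwise put $f'=\load$. By (M3) there are arbitrarily large $t$ with $q_t=q$, and with $q_{t+1}=q'$ if there are two pieces.

We have $n_t\to\infty$. So for all large such $t$, the $t$-th square has a position about which the ball of radius $R$ has the required form, labels and colors. If $Y$ has one piece, take it deep inside one of the two triangles, on the diagonal, or on a vertical side, far from the corners. If $Y$ has two pieces, take it in the domain of $g$, in the middle or at the appropriate end of the top row. The map sending $\lambda$ to the coordinates at this position of $L(z,\lambda)$ is a bijection of $\Lambda$ that does not depend on $z$. So we can match the coordinates of $c$. It remains to choose a seed that gives the right operations and values.

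If $Y$ has left cells, they carry a seed $z\in S$. In this case $Y$ has no right cells, and $z$ determines all its operations and values by (A4). We use this seed.

Suppose that $Y$ has no left cells. If its lower or only piece carries a value, call that value $x$. By (A4), $x$ lies in the domain of $f'\circ f$. If that piece carries no value, then neither does the upper piece. In that case let $x$ be any element of the domain of $f'\circ f$. This domain is nonempty by (A4) if there are two pieces, and by the choice of $F$ if there is one. Define
\[
\pi(\ph(q)-1)=\load,\qquad \pi(\ph(q))=f,\qquad \pi(\ph(q)+1)=f'.
\]
The decoy seed given by $x$ and $\pi$ is good. Its $t$-th square has operation $f$ and value $x$. The next square has operation $f'$, and has value $f(x)$ on its right side if $f'\ne\load$. These are the required data.

The statement that a cell's component is isomorphic to $(Y,c)$ over $B$ is a partial type over the parameters of $Y$. It says which words in $h^{\pm1},v^{\pm1},g^{\pm1}$ are defined at the cell, which of them agree, and what the resulting cells carry. We have shown that each finite part has infinitely many realizations. So the type has $\kappa$ realizations, and since components are countable they lie in $\kappa$ components.
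\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:one}]
By Lemma \ref{lem:ladders}, $T^*$ contains $T_1$, and we have seen that every model of $T_1$ is a base. We verify the conditions of Lemma \ref{lem:crit}.

Let $\sigma$ be an isomorphism between the bases of two big models of size $\kappa$. Send $L(z,\lambda)$ to $L(\sigma z,\sigma\lambda)$. The map $\sigma$ also induces a bijection between the isomorphism classes of limit components over the two bases. By Lemma \ref{lem:occur}, corresponding classes each occur $\kappa$ times. Any matching of the copies completes the extension. This proves (i).

For (ii), let $C_0$ contain $C\cap B$ and the parameters of all ladders and limit components that meet $C$. Define $\iota$ and $\beta$ as follows.
\begin{itemize}
\item For $x\in B$, let $\iota(x)$ be a fixed symbol and let $\beta(x)=x$.
\item For $x$ in $L(z,\lambda)$, let $\iota(x)$ record its position and the rule of $z$. Let $\beta(x)$ consist of $\lambda$ and the element of $D$ in $z$.
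\item For $x$ in a limit component that meets $C$, let $\iota(x)=x$ and let $\beta(x)$ be empty.
\item For any other $x$, let $\iota(x)$ record the shape of its component, the rule of its seed if there is one, and a word leading from the reference cell to $x$. Let $\beta(x)$ be the tuple of parameters.
\end{itemize}
Then $\iota$ takes at most $|C|$ values. If $\sigma\in\Aut(B/C_0)$, we can extend it by the identity on the components that meet $C$, since their data are definable over $C_0$. Each class of limit components still has $\kappa$ other copies. These can be matched freely, and so we can send $x$ to $y$ whenever $\iota(x)=\iota(y)$ and $\sigma\beta(x)=\beta(y)$.
\end{proof}

\begin{theorem}\label{thm:main}
A complete theory $T$ in a computable language has a finitely axiomatizable inert extension if and only if it is decidable. Such an extension is $\omega$-stable, superstable or stable exactly when $T$ is.
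\end{theorem}

\begin{proof}
If $T$ is decidable, combine Propositions \ref{prop:three} and \ref{prop:one}. Conversely, a complete finitely axiomatizable theory is decidable, and sentences of $T$ translate computably into it. The last assertion holds because the two theories have the same stability function.
\end{proof}

\section{Fields}

We now return to the question of the introduction.

\begin{corollary}\label{cor:acf}
Let $p$ be a prime or $0$. There is a complete finitely axiomatizable $\omega$-stable theory in which an algebraically closed field $K$ of characteristic $p$ is definable without parameters, and in which every definable subset of $K^n$ is constructible. In particular, $K$ is strongly minimal and not locally modular.
\end{corollary}

\begin{proof}
The theory $\mathrm{ACF}_p$ is complete, decidable and $\omega$-stable, and it eliminates quantifiers. Apply Theorem \ref{thm:main}.
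\end{proof}

In the same way, the theory of differentially closed fields of characteristic $0$ has a finitely axiomatizable inert extension that is $\omega$-stable. Every complete theory of separably closed fields has one that is stable. There is a similar statement for the other fields in Ziegler's theorem.

\begin{corollary}
If $T$ is complete, decidable and NIP, then the theory $T^*$ constructed above is NIP. In particular, each of the fields $\mathbb R$ and $\Q_p$ is definable, with no additional induced structure, in a model of a complete finitely axiomatizable NIP theory.
\end{corollary}

\begin{proof}
We use the standard argument by counting types. A countable complete theory with the independence property has stability function $2^\lambda$, while that of an NIP theory is at most $(\ded\lambda)^{\aleph_0}$ \cite{She,Kei}. Here $\ded\lambda$ is the supremum of the sizes of linear orders with a dense subset of size $\lambda$. By Mitchell's theorem \cite{Mit} (see \cite{Kei}), there is a forcing extension of the constructible universe in which $(\ded\lambda)^{\aleph_0}<2^\lambda$ for some $\lambda$.

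The choices made in constructing $T^*$ are subject only to arithmetical conditions, so $f_{T^*}=f_T$ holds in that universe too. The independence property is also arithmetical for decidable theories, and hence absolute. So $T$ is NIP there, which implies that $T^*$ is NIP there, and therefore that $T^*$ is NIP.
\end{proof}

\begin{remark}
Our results concern theories in which the field is a proper definable subset. By Hrushovski's theorem, ``$\omega$-stable'' cannot be replaced by ``$\aleph_1$-categorical'' in Corollary \ref{cor:acf}. Our example has infinite Morley rank, because a single leaf can define an arbitrarily long algebraically independent tuple from $K$. We have not determined whether an example of finite Morley rank exists.
\end{remark}

\end{document}
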